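\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Exterior face rings and the cohomology of\\ full, mixed and pure tree braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
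\maketitle

\begin{abstract}
We determine all full, mixed and pure tree braid groups whose cohomology ring is an exterior face ring, over any nonzero commutative coefficient ring. For the full braid group $B_nT$ this happens exactly when $n\le5$ or $T$ has binary core. Hence the theorem of Gonz\'alez and Hoekstra-Mendoza is sharp from six strands on, and a conjecture of Farley and Sabalka is false. For the pure braid group $P_nT$ of a tree with at least two essential vertices, it happens exactly when $n\le 4$, or $n=5$ and $T$ is linear.
\end{abstract}

\section{Main results}\label{sec:main}

Let $T$ be a finite tree and let $\n=(n_1,\dots,n_r)$ be a tuple of positive integers with sum $n$. Write $\Conf_nT$ for the space of $n$-tuples of distinct points of $T$, and put
$$
\Conf_{\n}T=\Conf_nT\big/\left(\Sigma_{n_1}\times\cdots\times\Sigma_{n_r}\right).
$$
This is the space of configurations with $n_i$ points of colour $i$. Our trees have no vertex of degree two and at least one \emph{essential} vertex, that is, a vertex of degree at least three. Then $\Conf_\n T$ is connected and aspherical \cite{Abrams,Ghrist}. Its fundamental group is the \emph{mixed braid group} $B_\n T$. The case $r=1$ is the full braid group $B_nT$, and the case $r=n$ is the pure braid group $P_nT$.

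Let $R$ be a nonzero commutative ring with $1$. For a finite simplicial complex $K$, let $\Lambda_R(K)$ be the exterior algebra on the vertices of $K$, placed in degree one, modulo the monomials that are not faces. A graded $R$-algebra isomorphic to some $\Lambda_R(K)$ is an \emph{exterior face ring}.

Farley and Sabalka conjectured that $H^*(B_nT;\mathbb Z/2)$ is always an exterior face ring \cite[Conjecture 5.7]{FS08}; see also \cite{Farley}. For linear trees this holds because $B_nT$ is a right-angled Artin group \cite{CD}. Sabalka proved it for $n\le5$, and proposed that it should fail for non-linear trees with more strands \cite{Sabalka}. Gonz\'alez and Hoekstra-Mendoza refuted the latter proposal. They showed that $H^*(B_nT;R)$ is an exterior face ring, for all $n$ and $R$, whenever $T$ has binary core \cite[Theorems 1.1 and 6.4]{GH}. Their work leaves open the remaining trees and all cases with $r\ge2$.

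We settle all of these cases. Call an edge of $T$ \emph{inner} if both of its endpoints are essential, and let $\kappa(T)$ be the largest number of inner edges at a vertex. Thus $T$ is a star if $\kappa(T)=0$, is \emph{linear} if $\kappa(T)\le2$, and has \emph{binary core} if $\kappa(T)\le3$. (Binary core is defined in \cite{GH} using a root. The two definitions agree when the root is a leaf next to a vertex with at most one inner edge.)

\begin{theorem}\label{thm:main}
The ring $H^*(B_\n T;R)$ is an exterior face ring if and only if one of the following conditions holds:
\begin{itemize}
\item[(a)] $n\le4$ or $\kappa(T)=0$;
\item[(b)] $n=5$, and either $r\le2$ or $\kappa(T)\le2$;
\item[(c)] $r=1$ and $\kappa(T)\le3$.
\end{itemize}
\end{theorem}

The sufficiency of (c) is the theorem of \cite{GH}, and we quote it. The rest is proved here, including Sabalka's case. The two extreme colourings give:

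\begin{corollary}\label{cor:extreme}
Assume that $T$ has at least two essential vertices.
\begin{enumerate}
\item $H^*(B_nT;R)$ is an exterior face ring if and only if $n\le5$ or $T$ has binary core.
\item $H^*(P_nT;R)$ is an exterior face ring if and only if $n\le4$, or $n=5$ and $T$ is linear.
\end{enumerate}
\end{corollary}

The negative cases of Theorem~\ref{thm:main} are of two kinds, which the next result separates.

\begin{theorem}\label{thm:generation}
The $R$-algebra $H^*(B_\n T;R)$ is generated in degree one if and only if $r=1$, or $n\le5$, or $\kappa(T)=0$.
\end{theorem}

Here the case $r=1$ is known \cite{FS08}, \cite[Theorem 1.7]{GH}. Recently An \cite{An} classified degree-one generation for the unordered configuration spaces of all graphs. For exterior face presentations he refers to a separate preprint \cite{AnFace}, which we have not seen. The case $r=1$ of Theorem~\ref{thm:main} may therefore overlap with that preprint. The paper \cite{An} treats only unordered configurations, and we know of no earlier form of Theorems~\ref{thm:main} and~\ref{thm:generation} for $r\ge2$.

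\begin{remark}
The cohomology of a right-angled Artin group is an exterior face ring. So $B_\n T$ is not such a group unless (a), (b) or (c) holds. Ghrist's conjecture \cite{Ghrist} that pure graph braid groups are right-angled Artin groups has known counterexamples, among them some of Mautner's that are reported in \cite{FS08}. For trees, Farley and Sabalka expected the pure case to behave like the full case, where linear trees give right-angled Artin groups \cite[Section 1]{FS08}. Corollary~\ref{cor:extreme} shows that for $n\ge6$ the group $P_nT$ is a right-angled Artin group only when $T$ is a star.
\end{remark}

In cases (a) and (b) the simplicial complex is a graph, which we now describe. Cutting an inner edge at its midpoint divides $T$ into two \emph{branches} $Y$ and $Y^*$. The cut point is the \emph{tip} of $Y$, the half of the cut edge that lies in $Y$ is its \emph{stem}, and the essential endpoint of the stem is its \emph{base}. For $\w\in\mathbb N^r$ let $|\w|$ be the sum of its entries, and order $\mathbb N^r$ coordinatewise. Put $\sigma=t_1+\dots+t_r$ and $\Pi=(1-t_1)\cdots(1-t_r)$. For an essential vertex $v$ of degree $d$ with $a$ inner edges, define
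\begin{equation}\label{eq:beta}
\beta_v=\sum_{\w}\beta_v(\w)\,t^{\w}=\frac{1-\sigma}{\Pi}+\frac{(d-1)\sigma-1}{\Pi^{a-1}(1-\sigma)^{d-a}}.
\end{equation}
Let $b_1$ be the coefficient of $t^\n$ in $\Pi^{-1}\sum_v\beta_v+\Pi^{-2}(\Pi+\sigma-1)$. We shall see that $b_1$ is the first Betti number of $B_\n T$.

\begin{definition}[The interaction graph]\label{def:graph}
Assume (a) or (b). The graph $L_\n T$ has a vertex $(Y,\w,j)$ for each branch $Y$, each $\w\le\n$ with $|\w|\le n-2$, and each $j$ with $1\le j\le\beta_v(\w)$, where $v$ is the base of $Y$. The vertices $(Y,\w,j)$ and $(Y',\w',j')$ are adjacent if $Y'\subseteq Y^*$ and $\w+\w'\le\n$. Finally, isolated vertices are added to bring the number of vertices up to $b_1$.
\end{definition}

\begin{theorem}\label{thm:explicit}
If (a) or (b) holds, then $H^*(B_\n T;R)\cong\Lambda_R(L_\n T)$, where $L_\n T$ is regarded as a simplicial complex of dimension at most one.
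\end{theorem}

\begin{example}
Let $T$ be the letter H and let $r=n$. If $\w$ has $j$ entries equal to $1$ and the others $0$, then $\beta_v(\w)=(j-1)(j!-1)$. For $n=4$, the graph $L_\n T$ has six disjoint edges and $235$ isolated vertices. For $n=5$, it is the Desargues graph with ten pendant edges at each vertex, together with $1691$ isolated vertices. For $n\ge6$, the ring $H^*(P_nT;R)$ is not generated in degree one.
\end{example}

\begin{example}
Let $T_d$ consist of a vertex of degree $d$ joined to $d$ vertices of degree three. The rings $H^*(B_6T_4;R)$ and $H^*(P_5T_3;R)$ are generated in degree one, but neither is an exterior face ring. The first is a counterexample to the conjecture of Farley and Sabalka. Over a field it is not isomorphic to an exterior face ring even as an ungraded algebra, since an algebra generated in degree one is recovered from its radical filtration.
\end{example}

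\begin{remark}
Instead of discrete Morse theory we use modules over the algebra that adds points along an edge. In the unordered case this structure comes from \cite{Ramos,ADK20}. Our local graphs are the configuration spaces with sinks of Chettih and L\"utgehetmann \cite{CL}. Lemma~\ref{lem:free} and Proposition~\ref{prop:H2} are coloured versions of their bases adapted to a leaf and of their generation by products. Lemma~\ref{lem:vertex} is a form of vertex explosion \cite{ADK19,HKW}. Proposition~\ref{prop:twotori} adapts the comparison of two tori in \cite{An}, which goes back to \cite{ADK20}. The use of diagonal symmetries to study monomial algebras is standard; compare \cite{Gubeladze}. The main new ingredients are the invariant subspaces of Proposition~\ref{prop:invariant}, the relations among them in Theorem~\ref{thm:negative}, and the independence statement in Proposition~\ref{prop:independent}.
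\end{remark}

Unless another ring is displayed, coefficients lie in $\Bbbk$, which is $\mathbb Z$ or a field.

\section{Preliminaries}

This section fixes the cubical model, the gluing of branches, and a projection to a graph for each essential vertex.

\subsection{\'Swi\k{a}tkowski's cubical model}

We treat the colours as letters $x_1,\dots,x_r$. The \emph{weight} of a collection of letters is the vector in $\mathbb N^r$ that counts them, and $x^\w$ is the commutative monomial of weight $\w$.

A cell of the cube complex $X(T)$ assigns to each edge of $T$ a possibly empty word, which lists the colours met along that edge. It also assigns a state to each essential vertex $v$. The vertex may be \emph{vacant}, \emph{occupied} by a letter $x$, or \emph{active} with data $(x,e)$, where $e$ is an edge at $v$. The cell is a cube with one coordinate for each active vertex. In the coordinate of $v$, the initial face has $v$ occupied by $x$. The terminal face has $v$ vacant and $x$ added to the word on $e$, at the end next to $v$. Cubes are oriented using a fixed order of the essential vertices. Let $X_\w(T)$ be the subcomplex of cells of weight $\w$.

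For $r=1$, the complex $X_\n(T)$ is \'Swi\k{a}tkowski's deformation retract of the unordered configuration space \cite{Sw}. Lifting that deformation retraction to the covering space $\Conf_\n T$ gives $\Conf_\n T\simeq X_\n(T)$ for all $r$; compare \cite[Section 2.1]{CL}. We use two known facts.
\begin{itemize}
\item[(F1)] Every $X_\w(T)$ is connected, since points can be reordered at an essential vertex.
\item[(F2)] $X_\n(T)$ is homotopy equivalent to a CW complex of dimension at most $\lfloor n/2\rfloor$. For $r=1$ this is in \cite{FS05}, and the property passes to covering spaces.
\end{itemize}

\subsection{Branches and external products}

Let $V$ be the free $\Bbbk$-module on the letters. Let $A$ be its tensor algebra, $S$ its symmetric algebra, and $I\subset S$ the ideal generated by the letters. Write $\CC(T)$ for the cellular chain complex of $X(T)$ and $\HH_q(T)$ for its homology. All of these are graded by weight. By (F1), $\HH_0(T)=S$.

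A branch $W$ \emph{hangs from} $v$ if $v$ is the base of $W^*$. If $u$ is an essential vertex of a branch $Y$, the edge at $u$ that points to the tip of $Y$ is its \emph{outgoing} edge, relative to $Y$. This edge is inner in $T$, and it determines a branch with base $u$ contained in $Y$. In this way the essential vertices of $Y$ correspond bijectively to the branches contained in $Y$. We do not distinguish between a stem and the edge of $T$ containing it.

A branch $Y$ is a tree in its own right, with its tip as a leaf. Read the word on the stem from base to tip. Appending letters at the tip makes $\CC(Y)$ a complex of free right $A$-modules. Reading in the other direction gives left modules. Concatenation along the cut edge gives a cellular map $X(Y)\times X(Y^*)\to X(T)$ and an isomorphism
$$
\CC(Y)\otimes_A\CC(Y^*)\cong\CC(T).
$$
The resulting \emph{external product} in homology is written $z\times z'$. Taking products with $\HH_0(Y^*)=S$ gives a map
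\begin{equation}\label{eq:park}
M(Y):=\HH_1(Y)\otimes_AS\longrightarrow\HH_1(T).
\end{equation}
This map adds stationary points in $Y^*$, and by (F1) their positions do not matter.

\subsection{Local graphs}\label{sec:local}

Let $v$ be an essential vertex. A cell of the graph $G_v$ consists of a state at $v$, a word on each non-inner edge at $v$, and a \emph{commutative monomial} on each inner edge at $v$. Faces are defined as in $X(T)$. The active letter of a $1$-cell is not counted in any word or monomial. There is a cellular surjection
$$
\pi_v\colon X(T)\longrightarrow G_v
$$
which records, on an inner edge $e$ at $v$, the product of all letters in the component of $T\setminus\{v\}$ that meets $e$. Thus $G_v$ is connected in each weight. We regard $H_1(G_v)$ as the module of cycles in $C_1(G_v)$, and we also write $\pi_v$ for the induced map $\HH_1(T)\to H_1(G_v)$. If $v\notin Y$, then $\pi_v$ vanishes on the image of \eqref{eq:park}.

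For a branch $Y$ with base $v$, let $G_Y$ be the local graph of the tree $Y$ at $v$. The stem is not an inner edge of $Y$, so it carries a word. Hence $C_*(G_Y)$ is a complex of free $A$-modules, and $C_*(G_Y)\otimes_AS=C_*(G_v)$. At the other essential vertices of $Y$, the trees $Y$ and $T$ have the same local graphs.

Let $e$ be an inner edge at $v$. We write $\Gamma(e,k)$ for the subgraph of $G_v$ formed by the cells of weight $\n$ whose monomial on $e$ has degree at least $k$. The \emph{flux} through $e$ is the linear map
$$
\phi_e\colon C_1(G_v)\longrightarrow S\otimes V\otimes S
$$
defined as follows. A $1$-cell with state $(x,e)$ goes to $m'\otimes x\otimes m$, where $m$ is its monomial on $e$ and $m'$ is the product of its letters on the other edges. All other $1$-cells go to zero.

Finally, fix distinct edges $e,f,g$ at $v$ and letters $x,y$. Put $x$ on $e$ and $y$ on $f$, both next to $v$. Passing through $v$, move $y$ to $g$, then $x$ to $f$, then $y$ to $e$. If $x\ne y$, continue by moving $x$ to $g$, then $y$ to $f$, then $x$ to $e$. Any further letters stay where they are. The result is an \emph{exchange loop} in $X(T)$. Its $1$-cells have pairwise distinct images in $G_v$. Its \emph{marked cell} is the $1$-cell with state $(x,f)$ in which $y$ rests on $g$. In the marked cell, neither $x$ nor $y$ lies on $e$.

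\section{Branch modules}

We now compute $\HH_1(T)$ and the modules $M(Y)$ in terms of local graphs.

\begin{lemma}\label{lem:vertex}
Let $W_1,\dots,W_a$ be the branches hanging from an essential vertex $v$. The maps \eqref{eq:park} give an exact sequence
$$
0\longrightarrow\bigoplus_{i=1}^aM(W_i)\longrightarrow\HH_1(T)\xrightarrow{\ \pi_v\ }H_1(G_v)\longrightarrow0.
$$
\end{lemma}

\begin{proof}
The map $\pi_v$ presents $X(T)$ as a graph of spaces. The space over a cell is $\prod_iX_{\w_i}(W_i)$, where $x^{\w_i}$ are the monomials of the cell. It is connected by (F1). Each attaching map is the identity or appends a letter at the tip of one $W_i$. By the Mayer--Vietoris sequence, $\pi_v$ is onto, and its kernel is the colimit over $G_v$ of the first homology groups of these spaces. This colimit is a direct sum $\bigoplus_iQ_i$.

The module $Q_i$ is generated by pairs consisting of a class $z\in\HH_1(W_i)$ and an arrangement of letters on $v$ and on the edges at $v$ other than the stem of $W_i$. The relations let a letter pass between $v$ and an edge, where passing $x$ to the stem of $W_i$ replaces $z$ by $zx$. Sending a pair to $z\otimes m$, with $m$ the product of the letters in the arrangement, defines a map $Q_i\to M(W_i)$.

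The pairs with empty arrangement define a map $\HH_1(W_i)\to Q_i$. It is onto, since all letters can be passed to the stem. There are at least two other edges at $v$. Put a word $xw$ on one of them, with $x$ next to $v$, and a letter $y$ on another. Passing these to the stem in two different orders shows that $zxyw$ and $zyxw$ have the same image in $Q_i$. So we obtain a surjection $M(W_i)\to Q_i$. The composite $M(W_i)\to Q_i\to M(W_i)$ is the identity, which proves the lemma.
\end{proof}

From now on we regard each $M(Y)$ as a subgroup of $\HH_1(T)$.

\begin{lemma}\label{lem:free}
Let $Y$ be a branch with base $v$ and stem $e$.
\begin{enumerate}
\item $F_Y:=H_1(G_Y)$ is a graded free $A$-module and a direct summand of $C_1(G_Y)$.
\item The direct summand $\overline F_Y:=F_Y\otimes_AS$ of $C_1(G_v)$ consists exactly of the cycles with zero flux through $e$.
\end{enumerate}
\end{lemma}

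\begin{proof}
Put $P_0=S\otimes A$ and $P_1=S\otimes V\otimes A$, with $\partial(m\otimes x\otimes w)=m\otimes xw-mx\otimes w$. In each weight this is the chain complex of a tree, because every vertex $m\otimes w$ with $w\ne1$ lies on exactly one edge that shortens $w$. So $P_1\to P_0$ is a free resolution of the right $A$-module $S$.

Since $H_0(G_Y)=S$, Schanuel's lemma shows that the boundaries in $C_0(G_Y)$ form a projective module. Hence $F_Y$ is a direct summand of $C_1(G_Y)$. A nonnegatively graded projective module over the connected graded $\Bbbk$-algebra $A$ is free, by the graded Nakayama lemma. This proves (1).

Thus $F_Y\to C_1(G_Y)\to C_0(G_Y)$ is a second free resolution of $S$. Send a $0$-cell to $m'\otimes w$, where $w$ is the word on $e$ and $m'$ is the product of the remaining letters. Send a $1$-cell with state $(x,e)$ to $m'\otimes x\otimes w$, and send the other $1$-cells to zero. This is a chain map $C_*(G_Y)\to P_*$ over the identity of $S$. It kills $F_Y$, because $P_1\to P_0$ is injective. So it is a map of resolutions, and it induces an isomorphism on $\operatorname{Tor}_1^A(S,S)$. This isomorphism is
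$$
\phi_e\colon H_1(G_v)/\overline F_Y\longrightarrow\ker(P_1\otimes_AS\to P_0\otimes_AS),
$$
and (2) follows.
\end{proof}

Choose a homogeneous $A$-basis of $F_Y$ over $\mathbb Z$. Using Lemma~\ref{lem:vertex} for the tree $Y$, lift it to a set $\BB_Y\subset\HH_1(Y)$ of homogeneous classes. We use the same classes with coefficients in any field. Write $\w(b)$ for the weight of $b\in\BB_Y$. In weights with at most one letter $G_Y$ is a tree, so $|\w(b)|\ge2$.

\begin{proposition}\label{prop:structure}
Let $Y$ be a branch with base $v$ and stem $e$, and let $J\subseteq S$ be a monomial ideal.
\begin{enumerate}
\item $\HH_1(Y)$ is the direct sum of the modules $bA\cong A$, for $b\in\BB_Y$, and $bS\cong S$, for $b\in\BB_W$ with $W\subsetneq Y$.
\item $M(Y)$ is $S$-free on $\bigsqcup_{W\subseteq Y}\BB_W$. It contains $M(W)$ as an $S$-submodule for each $W\subseteq Y$. The map $\pi_v$ sends $\BB_YS$ isomorphically onto $\overline F_Y$ and kills the other basis elements.
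\item A class $z\in M(Y)$ lies in $M(Y)J$ if and only if, for each essential $u\in Y$, every $1$-cell in the support of $\pi_uz$ carries a monomial of $J$ on the outgoing edge at $u$.
\item $\pi_v(M(Y)J)$ consists of the cycles with zero flux through $e$ all of whose $1$-cells carry a monomial of $J$ on $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:vertex} to the tree $Y$ at $v$. The sequence is $A$-linear, with $A$ acting on the left-hand term through $S$. It splits because $F_Y$ is free. Statements (1) and (2) follow together by induction on the number of essential vertices of $Y$.

Let $S$ act on $C_1(G_u)$ through the outgoing edge at $u$. Then
$$
(\pi_u)_{u\in Y}\colon M(Y)\longrightarrow\bigoplus_{u\in Y}C_1(G_u)
$$
is $S$-linear. Since $\pi_u$ kills $\BB_W$ unless $u\in W$, this map is block triangular with respect to inclusion of branches. Its diagonal blocks are the split injections $\overline F_W\to C_1(G_u)$, where $u$ is the base of $W$. So it is a split injection of $S$-modules. For a direct summand $N$ of an $S$-module $N'$ we have $N\cap N'J=NJ$, and (3) follows. The same observation applied to $\overline F_Y\subset C_1(G_v)$ gives (4), in view of (2) and Lemma~\ref{lem:free}.
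\end{proof}

Put $H=H_1(X_\n(T))$.

\begin{corollary}\label{cor:count}
If $Y$ has base $v$, then $\BB_Y$ has $\beta_v(\w)$ elements of weight $\w$. The module $H$ is free of rank $b_1$.
\end{corollary}

\begin{proof}
The Hilbert series of $A$ and $S$ are $(1-\sigma)^{-1}$ and $\Pi^{-1}$. Put $Q=\Pi^{-a}(1-\sigma)^{a-d}$, with $a$ and $d$ as in \eqref{eq:beta}. The $0$-cells and $1$-cells of $G_v$ are counted by $(1+\sigma)Q$ and $d\sigma Q$. So $H_1(G_v)$ has Hilbert series
$$
\Pi^{-1}+((d-1)\sigma-1)Q=\Pi^{-1}\beta_v+\Pi^{-2}(\Pi+\sigma-1).
$$
For $F_Y$, replace $Q$ on the left by $Q\Pi/(1-\sigma)$. Multiplying the result by $1-\sigma$ gives $\beta_v$, which proves the first claim. The second follows from Lemma~\ref{lem:vertex} and Proposition~\ref{prop:structure}(2), since each essential $u\ne v$ is the base of exactly one branch not containing $v$.
\end{proof}

The following local calculation accounts for condition (b). Let $n=5$, and let $e_i\ne e_j$ be inner edges at $v$. Given a factorization $x^\n=mxm'$ with $m$ and $m'$ of degree two, let $[m|x|m']_{ij}$ be the path of length two in $G_v$ that takes $x$ from $e_i$ to $e_j$ while $m$ stays on $e_i$ and $m'$ stays on $e_j$. As chains,
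\begin{equation}\label{eq:paths}
[m|x|m']_{ij}=-[m'|x|m]_{ji}\qquad\text{and}\qquad\phi_{e_i}[m|x|m']_{ij}=-m'\otimes x\otimes m.
\end{equation}

\begin{lemma}\label{lem:five}
Let $n=5$, and let $z$ be a cycle in $\Gamma(e_i,2)\cap\Gamma(e_j,2)$. If $\phi_{e_i}z=0$, or if $r\le2$, then $z=0$.
\end{lemma}

\begin{proof}
A $1$-cell of the intersection has two letters on $e_i$, two on $e_j$, and one active letter. If it is active on a third edge, then its terminal vertex has valence one in the intersection, so it does not occur in $z$. The remaining $1$-cells pair up into the paths $[m|x|m']_{ij}$. Hence $z$ is a linear combination of these paths. Their fluxes are linearly independent by \eqref{eq:paths}, which gives the first assertion.

Label the endpoints of the paths by their monomials on $e_i$. The paths then form a subdivision of the divisibility graph on the divisors of $x^\n$ of degrees two and three. For $r\le2$, that graph is contained in the arc with consecutive vertices
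$$
x_1^3,\ \ x_1^2,\ \ x_1^2x_2,\ \ x_1x_2,\ \ x_1x_2^2,\ \ x_2^2,\ \ x_2^3.
$$
So it has no nonzero cycle.
\end{proof}

\section{Cup products I: Tori}

This section proves Theorem~\ref{thm:generation}. We first show that tori carry all of the second homology.

\begin{proposition}\label{prop:H2}
$\HH_2(T)$ is spanned by the products $z\times z'$, where $Y$ is a branch, $z\in\HH_1(Y)$ and $z'\in\HH_1(Y^*)$.
\end{proposition}

\begin{proof}
We use induction on the number of essential vertices. If there is only one, then $X(T)$ is a graph. Otherwise choose $Y$ so that $Y^*$ has a single essential vertex $v$. Then $D=\CC(Y^*)$ is a complex $D_1\to D_0$ of free left $A$-modules, and $S\otimes_AD=C_*(G_v)$. The subcomplex $\CC(Y)\otimes_AD_0$ of $\CC(T)$ gives an exact sequence
$$
\HH_2(Y)\otimes_AD_0\longrightarrow\HH_2(T)\xrightarrow{\ \rho\ }\ker\big(\HH_1(Y)\otimes_AD_1\to\HH_1(Y)\otimes_AD_0\big).
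$$
By induction, the image of the first map is spanned by products. It remains to show that the target of $\rho$ is spanned by images of products. We treat separately the summands in Proposition~\ref{prop:structure}(1).

A summand $bA$ contributes the elements $b\otimes z$ with $z\in\HH_1(Y^*)$. Such an element equals $\pm\rho(b\times z)$.

A summand $bS$, with $b\in\BB_W$ and $W\subsetneq Y$, contributes the elements $b\otimes z$ with $z\in H_1(G_v)$. The branch $W^*$ properly contains $Y^*$, so its local graph at $v$ is $G_v$. By Lemma~\ref{lem:vertex} there is $\tilde z\in\HH_1(W^*)$ with $\pi_v\tilde z=z$. The map $\rho$ keeps those terms of $b\times\tilde z$ in which $v$ is active. Each such term is the product of a $1$-cell of $X(Y^*)$ with the cycle $b$ and a stationary configuration in $Y\setminus W$. By (F1), the class of the latter two in $\HH_1(Y)$ is $bm$, where $m$ is the product of the stationary letters. Therefore $\rho(b\times\tilde z)=\pm b\otimes\pi_v\tilde z=\pm b\otimes z$.
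\end{proof}

For $z\in\HH_1(Y)$ of weight $\bc\le\n$, write $\hat z=zx^{\n-\bc}\in H$. For $h,h'\in H$, put $h\wedge h'=h\otimes h'-h'\otimes h$. Let $\Delta\colon H_2(X_\n(T))\to H\otimes H$ be the component of the diagonal that is dual to the cup product of degree-one classes. Suppose that $z\in\HH_1(Y)$ and $z'\in\HH_1(Y^*)$ are integral classes whose weights add up to $\n$. By (F1) they are represented by loops. So $z\times z'$ is represented by a torus whose coordinate circles have classes $\hat z$ and $\hat z'$, and therefore
\begin{equation}\label{eq:torus}
\Delta(z\times z')=\hat z\wedge\hat z'.
\end{equation}
By linearity, this formula also holds over a field.

Let $\VV$ be the set of those $b\in\bigsqcup_Y\BB_Y$ with $\w(b)\le\n$ and $|\w(b)|\le n-2$. Say that $b\in\BB_Y$ and $b'\in\BB_{Y'}$ \emph{interact} if $Y'\subseteq Y^*$ and $\w(b)+\w(b')\le\n$. Both then belong to $\VV$.

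Suppose that $n\le5$. An interacting pair leaves at most one point over. Put that point, if there is one, in the connected part of $T$ between $Y$ and $Y'$. This gives a torus class in $H_2(X_\n(T))$, which we denote by $b\times b'$. It does not depend on the position of the extra point, and $\Delta(b\times b')=\hat b\wedge\hat b'$.

\begin{proposition}\label{prop:small}
Let $n\le5$. The classes $b\times b'$, one for each unordered interacting pair, form a basis of $H_2(X_\n(T);\mathbb Z)$, and $\Delta$ is a split injection.
\end{proposition}

\begin{proof}
These classes span, by Propositions~\ref{prop:H2} and~\ref{prop:structure}(1). It is enough to show that, over every field, the tensors $\hat b\otimes\hat b'$ indexed by ordered interacting pairs are linearly independent.

Suppose there is a nontrivial relation. Among the pairs of branches that occur in it, choose $(Y,Y')$ maximal under inclusion. Let $u$ and $u'$ be their bases, and apply $\pi_u\otimes\pi_{u'}$ to the relation. A term belonging to $(W,W')$ survives only if $u\in W$ and $u'\in W'$. In that case $u'\notin W$, so the outgoing edge of $W$ at $u$ points to $u'$. This edge is the stem of $Y$, so $Y\subseteq W$. Likewise $Y'\subseteq W'$. By maximality, only the terms belonging to $(Y,Y')$ survive. Their images are linearly independent by Proposition~\ref{prop:structure}(2), a contradiction.
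\end{proof}

With six points, two of them fit between the branches. Their order is seen by second homology but not by cup products.

\begin{proposition}\label{prop:twotori}
If $n\ge6$, $r\ge2$ and $\kappa(T)\ge1$, then $H^2(B_\n T;R)$ is not spanned by products of degree-one classes.
\end{proposition}

\begin{proof}
Let $e$ be an inner edge with endpoints $v,v'$ and branches $Y\ni v$, $Y^*\ni v'$. Set aside one letter $x_1$ and one letter $x_2$ of $x^\n$. Use four of the remaining letters to form two-point exchange loops $z$ in $Y$ and $z'$ in $Y^*$, at $v$ and $v'$, with $e$ as the first of the three edges. Arrange the other $n-6$ letters in a word $w_0$. Put $w=x_1x_2w_0$ and $w'=x_2x_1w_0$, both read from $v$ to $v'$. Inserting these words in the middle of $e$ gives tori
$$
\tau=zw\times z'\qquad\text{and}\qquad\tau'=zw'\times z'
$$
in $X_\n(T)$. Both have coordinate classes $\hat z$ and $\hat z'$. Hence every product of two classes in $H^1(B_\n T;R)$ vanishes on $\tau-\tau'$.

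Let $\epsilon\subset G_v$ and $\epsilon'\subset G_{v'}$ be the images of the marked cells of the two loops, in weight $\n$. Let $\omega$ be the $2$-cochain with value $1$ on the squares that map onto $\epsilon$ under $\pi_v$, map onto $\epsilon'$ under $\pi_{v'}$, and carry the word $w$ on $e$. Its value on all other squares is $0$.

A $3$-cube with such a face has active vertices $v$, $v'$ and a third vertex $u$. Motion at $u$ changes neither the word on $e$ nor the images under $\pi_v$ and $\pi_{v'}$. So $\omega$ takes the same value on the two faces of the cube in the $u$-coordinate, and it vanishes on the other four. Thus $\omega$ is a cocycle.

Each torus has exactly one square over $(\epsilon,\epsilon')$. The word on $e$ in that square is $w$ for $\tau$ and $w'$ for $\tau'$. Hence $\omega(\tau-\tau')=\pm1$, which is nonzero in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
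If $\kappa(T)=0$, then $X_\n(T)$ is a graph. The case $r=1$ is contained in \cite[Theorem 1.7]{GH}. If $n\le5$, the integral homology is free and vanishes above degree two, by (F2), Corollary~\ref{cor:count} and Proposition~\ref{prop:small}. Applying $\operatorname{Hom}(-,R)$ to the split injection $\Delta$ shows that products span $H^2$. The remaining cases are covered by Proposition~\ref{prop:twotori}.
\end{proof}

\section{Cup products II: Invariant subspaces}

We turn to the rings that are generated in degree one but are not exterior face rings. Here every possible choice of generators has to be excluded. In this section $\Bbbk$ is a field.

Let $\RR\subseteq H\otimes H$ be the image of $\Delta$. It is the annihilator of the kernel of the cup product $H^1\otimes H^1\to H^2$. Call a linear map $\delta\colon H\to H$ \emph{admissible} if $\delta\otimes1+1\otimes\delta$ preserves $\RR$. Call a subspace of $H$ \emph{invariant} if every admissible map preserves it. Sums of invariant subspaces are invariant.

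\begin{lemma}\label{lem:distributive}
If $H^*(B_\n T;\Bbbk)$ is an exterior face ring, then any invariant subspaces $E_1,\dots,E_s$ satisfy
$$
E_1\cap(E_2+\dots+E_s)=(E_1\cap E_2)+\dots+(E_1\cap E_s).
$$
\end{lemma}

\begin{proof}
Suppose that the ring is $\Lambda_\Bbbk(K)$, and let $\{h_p\}$ be the basis of $H$ dual to the vertices of $K$. Then $\RR$ is spanned by the tensors $h_p\wedge h_q$, where $\{p,q\}$ is an edge of $K$. So each coordinate projection of $H$ is admissible. It follows that every invariant subspace is spanned by a subset of this basis, and such subspaces satisfy the identity.
\end{proof}

For a branch $Y$ and $\bc\le\n$, let $Z(Y,\bc)\subseteq H$ be the space of classes $\hat z$ with $z\in\HH_1(Y)$ of weight $\bc$. It is the weight-$\n$ part of $M(Y)x^{\n-\bc}$, and it increases with both $Y$ and $\bc$. By Proposition~\ref{prop:H2} and \eqref{eq:torus},
\begin{equation}\label{eq:R}
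\RR=\sum_{Y,\,\bc}Z(Y,\bc)\wedge Z(Y^*,\n-\bc).
\end{equation}

\begin{proposition}\label{prop:invariant}
If $\bc\le\n$ and $2\le|\bc|\le n-2$, then $E=Z(Y,\bc)+Z(Y^*,\n-\bc)$ is invariant.
\end{proposition}

\begin{proof}
Let $\delta$ be admissible. By symmetry it suffices to prove that $\delta z\in E$ for each $z\in Z(Y^*,\n-\bc)$.

Let $v$ and $e$ be the base and stem of $Y$. Take an exchange loop at $v$, of weight $\bc$ in $Y$, with edges $e,f,g$ and with its stationary letters on $f$. Let $y\in Z(Y,\bc)$ be its class, and let $\epsilon\subset G_v$ be the image of its marked cell in weight $\n$. The monomial of $\epsilon$ on $e$ is exactly $x^{\n-\bc}$. Let $\alpha\colon H\to\Bbbk$ take a class $h$ to the coefficient of $\epsilon$ in $\pi_vh$. Then $\alpha(y)=\pm1$ and $\alpha(z)=0$.

We claim that $(\alpha\otimes1)\RR\subseteq E$. By \eqref{eq:R}, it is enough to consider $z_1\wedge z_2$ with $z_1\in Z(W,\bd)$, $z_2\in Z(W^*,\n-\bd)$ and $v\in W^*$. Then $\alpha(z_1)=0$, so
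$$
(\alpha\otimes1)(z_1\wedge z_2)=-\alpha(z_2)z_1.
$$
Suppose that $\alpha(z_2)\ne0$. By Proposition~\ref{prop:structure}(3), $x^\bd$ divides the monomial of $\epsilon$ on the edge at $v$ that points to $W$. If this edge is $e$, then $W\subseteq Y^*$ and $\bd\le\n-\bc$. Otherwise $W\subseteq Y$ and $\bd\le\bc$. In both cases $z_1\in E$, and the claim follows.

Now $y\wedge z\in\RR$, so $\delta y\wedge z+y\wedge\delta z\in\RR$. Applying $\alpha\otimes1$ gives
$$
\alpha(\delta y)\,z+\alpha(y)\,\delta z-\alpha(\delta z)\,y\in E.
$$
Since $y,z\in E$ and $\alpha(y)\neq0$, we conclude that $\delta z\in E$.
\end{proof}

We next transfer the distributive law to a single local graph. Let $e_1,\dots,e_s$ be distinct inner edges at a vertex $v$, with $s\ge2$. Let $k_1,\dots,k_s$ be integers with $2\le k_i\le n-2$. Put $\Gamma_i=\Gamma(e_i,k_i)$, and let $N_i$ be the space of cycles in $\Gamma_i$ with zero flux through $e_i$.

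\begin{proposition}\label{prop:local}
Assume that $H^*(B_\n T;\Bbbk)$ is an exterior face ring. If $\eta_i\in N_i$ and $\eta_1+\dots+\eta_s=0$, then $\eta_1\in\sum_{i\ge2}(N_1\cap N_i)$.
\end{proposition}

\begin{proof}
Let $Y_i$ be the branch with base $v$ and stem $e_i$. With sums over all $\bc\le\n$ such that $|\bc|=n-k_i$, put
$$
Z_i=\sum_{\bc}Z(Y_i,\bc)\qquad\text{and}\qquad E_i=Z_i+\sum_{\bc}Z(Y_i^*,\n-\bc).
$$
The space $E_i$ is invariant by Proposition~\ref{prop:invariant}. The space $Z_i$ is the weight-$\n$ part of $M(Y_i)I^{k_i}$. So $\pi_vE_i=\pi_vZ_i=N_i$ by Proposition~\ref{prop:structure}(4).

Choose $\zeta_i\in Z_i$ with $\pi_v\zeta_i=\eta_i$. We first adjust these lifts so that their sum is zero. By Lemma~\ref{lem:vertex}, $\sum_i\zeta_i=\sum_W\theta_W$, where $W$ runs over the branches hanging from $v$ and $\theta_W\in M(W)$. Fix $W$. Among the indices $i$ with $W\subset Y_i$, choose $j$ with $k_j$ least. For each essential $u\in W$,
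$$
\pi_u\theta_W=\sum_{i:\ W\subset Y_i}\pi_u\zeta_i.
$$
By Proposition~\ref{prop:structure}(3), every $1$-cell on the right carries at least $k_j$ letters on the edge at $u$ that points to $v$. The same statement, applied to $W$, gives $\theta_W\in M(W)I^{k_j}\subseteq M(Y_j)I^{k_j}$. So we may subtract $\theta_W$ from $\zeta_j$ without leaving $Z_j$ or changing $\pi_v\zeta_j$.

After doing this for all $W$, we have $\sum_i\zeta_i=0$. Thus $\zeta_1\in E_1\cap(E_2+\dots+E_s)$. By Lemma~\ref{lem:distributive}, $\zeta_1\in\sum_{i\ge2}(E_1\cap E_i)$. Applying $\pi_v$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:negative}
The ring $H^*(B_\n T;R)$ is not an exterior face ring in either of the following cases:
\begin{enumerate}
\item $r=1$, $n\ge6$ and $\kappa(T)\ge4$;
\item $r\ge3$, $n=5$ and $\kappa(T)\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that it is. Then the cellular cochain complex over $R$ is a bounded complex of free modules with free cohomology, so it splits. Its cohomology therefore commutes with passage to a residue field $\Bbbk$ of $R$. Hence $H^*(B_\n T;\Bbbk)$ is also an exterior face ring. In each case we exhibit cycles that contradict Proposition~\ref{prop:local}.

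\smallskip\noindent\emph{Case 1.} Take four inner edges at a vertex $v$, and put $(k_1,k_2,k_3,k_4)=(n-4,2,2,2)$. Here $A=S$, so by Lemma~\ref{lem:free} every cycle has zero flux. Thus $N_i=H_1(\Gamma_i)$.

For $1\le l\le4$, let $p_l$ be the $0$-cell of $G_v$ in which $v$ is vacant, $e_l$ carries $k_l-2$ points, and each of the other three edges $e_i$ carries $k_i$ points. This uses all $n$ points. For $l\neq j$, let $\gamma_{lj}$ be the path from $p_l$ to $p_j$ that moves two points, one after the other, from $e_j$ to $e_l$. Then $\gamma_{jl}=-\gamma_{lj}$, and $\gamma_{lj}$ lies in $\Gamma_i$ for $i\notin\{l,j\}$. Consider the cycles
\begin{align*}
\eta_1&=\gamma_{23}+\gamma_{34}+\gamma_{42},&\eta_2&=-(\gamma_{13}+\gamma_{34}+\gamma_{41}),\\
\eta_3&=\gamma_{12}+\gamma_{24}+\gamma_{41},&\eta_4&=-(\gamma_{12}+\gamma_{23}+\gamma_{31}).
\end{align*}
We have $\eta_i\in N_i$. Like the boundaries of the four faces of a tetrahedron, these cycles add up to zero.

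Proposition~\ref{prop:local} now gives $\eta_1=\nu_2+\nu_3+\nu_4$, where $\nu_i$ is a cycle in $\Gamma_1\cap\Gamma_i$. No two of these three graphs share a $1$-cell. Indeed, a shared $1$-cell would have at least $(n-4)+2+2=n$ points on edges, in addition to its active point. The paths $\gamma_{34}$, $\gamma_{42}$ and $\gamma_{23}$ lie in $\Gamma_1\cap\Gamma_2$, $\Gamma_1\cap\Gamma_3$ and $\Gamma_1\cap\Gamma_4$, respectively. So $\nu_2=\gamma_{34}$. This is impossible, because $\partial\gamma_{34}=p_4-p_3\ne0$.

\smallskip\noindent\emph{Case 2.} Take three inner edges at a vertex $v$, and put $k_1=k_2=k_3=2$. Write $x^\n=x_1x_2x_3\,pq$, where $p$ and $q$ are letters. For $i\ne j$, define
$$
h_{ij}(p,q)=\sum_{\lambda\in\Sigma_3}\sgn(\lambda)\,\big[\,px_{\lambda(1)}\,\big|\,x_{\lambda(2)}\,\big|\,qx_{\lambda(3)}\,\big]_{ij}.
$$
The initial point of a summand is unchanged when $\lambda(1)$ and $\lambda(2)$ are swapped. Its terminal point is unchanged when $\lambda(2)$ and $\lambda(3)$ are swapped. So $h_{ij}(p,q)$ is a cycle in $\Gamma_i\cap\Gamma_j$. Swapping $\lambda(1)$ and $\lambda(3)$ and using \eqref{eq:paths} gives $h_{ij}(p,q)=h_{ji}(q,p)$. Put
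$$
\mu_{ij}=\begin{cases}h_{ij}(p,p),&\text{if }p=q,\\ h_{ij}(p,q)+h_{ij}(q,p),&\text{if }p\ne q.\end{cases}
$$
Then $\mu_{ij}=\mu_{ji}$. Moreover $\mu_{ij}\ne0$ in every characteristic. Indeed, the six paths in $h_{ij}(p,q)$ are distinct, and if $p\ne q$, those with $x_{\lambda(1)}\ne q$ do not occur in $h_{ij}(q,p)$.

By \eqref{eq:paths}, the flux $\phi_{e_i}\mu_{ij}$ does not depend on $j$. Therefore
$$
\eta_1=\mu_{12}-\mu_{13},\qquad\eta_2=\mu_{23}-\mu_{21},\qquad\eta_3=\mu_{31}-\mu_{32}
$$
satisfy $\eta_i\in N_i$ and $\eta_1+\eta_2+\eta_3=0$. The cycles $\mu_{12}$ and $\mu_{13}$ have disjoint supports, so $\eta_1\ne0$. But $N_1\cap N_2=N_1\cap N_3=0$ by Lemma~\ref{lem:five}. This contradicts Proposition~\ref{prop:local}.
\end{proof}

\section{Exterior-face basis for at most five strands}

It remains to construct generators in cases (a) and (b). The key point is that relations like those of the previous section cannot occur.

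\begin{proposition}\label{prop:independent}
If (a) or (b) holds, then the classes $\hat b$, for $b\in\VV$, are linearly independent over every field.
\end{proposition}

\begin{proof}
If $\kappa(T)=0$, then $\VV$ is empty, so assume that $n\le5$. Write a nontrivial relation as $\sum_Y\zeta_Y=0$, where $\zeta_Y$ collects the terms with $b\in\BB_Y$. Since $|\w(b)|\le n-2$, we have $\zeta_Y\in M(Y)I^2$.

Choose $Y$ maximal among the branches that occur in the relation, and let $v$ and $e$ be its base and stem. By parts (2) and (4) of Proposition~\ref{prop:structure}, $z=\pi_v\zeta_Y$ is a nonzero cycle in $\Gamma(e,2)$ with zero flux through $e$.

Let $W\ne Y$ be a branch with $\pi_v\zeta_W\ne0$. Then $v\in W$. The outgoing edge $f$ of $W$ at $v$ is different from $e$, for otherwise $W\supsetneq Y$. By Proposition~\ref{prop:structure}(3), $\pi_v\zeta_W$ is supported in $\Gamma(f,2)$. Since $z=-\sum_{W\ne Y}\pi_v\zeta_W$, the cycle $z$ is supported in
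$$
\bigcup_{f\ne e}\big(\Gamma(e,2)\cap\Gamma(f,2)\big),
$$
where $f$ runs over the inner edges at $v$.

If $n\le4$, this graph has no $1$-cells, since a $1$-cell would need five points. So $z=0$.

If $n=5$, the graphs in the union are pairwise disjoint, since a common cell would need six points. Hence $z=\sum_fz_f$, where $z_f$ is a cycle in $\Gamma(e,2)\cap\Gamma(f,2)$. If $r\le2$, every $z_f$ vanishes by Lemma~\ref{lem:five}. If $\kappa(T)\le2$, the sum has at most one term. That term has zero flux through $e$, so it vanishes by the same lemma.

In all cases $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $\kappa(T)=0$, then $X_\n(T)$ is a connected graph with first Betti number $b_1$, and $L_\n T$ consists of $b_1$ isolated vertices. The result is clear in this case, so assume that $n\le5$.

By Proposition~\ref{prop:independent}, the classes $\hat b$ with $b\in\VV$ extend to a basis $\{h_p\}$ of the free abelian group $H_1(X_\n(T);\mathbb Z)$. By Corollary~\ref{cor:count}, this basis can be indexed by the vertices of $L_\n T$ in such a way that the edges of $L_\n T$ are exactly the interacting pairs. Let $\{\alpha_p\}$ be the dual basis of $H^1(B_\n T;R)$.

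By Proposition~\ref{prop:small}, $H^2(B_\n T;R)$ has a basis dual to the tori $b\times b'$, and by \eqref{eq:torus},
$$
\langle\alpha_p\alpha_q,\,b\times b'\rangle=\alpha_p(\hat b)\,\alpha_q(\hat b')-\alpha_p(\hat b')\,\alpha_q(\hat b).
$$
So if $\{p,q\}$ is an edge, then $\alpha_p\alpha_q$ is, up to sign, the basis element dual to the corresponding torus. In all other cases, including $p=q$, the product is zero. By (F2), there is no cohomology above degree two. Hence $p\mapsto\alpha_p$ defines an isomorphism $\Lambda_R(L_\n T)\to H^*(B_\n T;R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (a) and (b) are sufficient by Theorem~\ref{thm:explicit}, and condition (c) is sufficient by \cite[Theorem 6.4]{GH}. Suppose that none of them holds. Then $n\ge5$ and $\kappa(T)\ge1$.

If $n=5$, then $r\ge3$ and $\kappa(T)\ge3$, and Theorem~\ref{thm:negative}(2) applies. If $n\ge6$ and $r=1$, then $\kappa(T)\ge4$, and Theorem~\ref{thm:negative}(1) applies. If $n\ge6$ and $r\ge2$, then the ring is not generated in degree one, by Proposition~\ref{prop:twotori}.
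\end{proof}

\end{document}
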